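\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\myqed}{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{corollary}{\bf Corollary}[section]
\newtheorem{remark}{\bf Remark}[section]

\begin{document}

\title{An Elementary Proof of the High-Probability MMSE Bound for Randomly Sampled Gaussian Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of a Gaussian vector from noisy samples taken at random positions. \"Oz\c{c}elikkale, Y\"uksel and Ozaktas bounded the minimum mean-square error (MMSE) with high probability, in terms of the effective number of degrees of freedom of the signal and the coherence of its eigenbasis. Their proof combines a restricted isometry theorem with a decomposition of the sphere into compressible and incompressible vectors. We give a short proof of the full theorem that needs neither. The Gram matrix of the samples is bounded below by a single diagonal matrix, and the MMSE is read off entry by entry. The required tail bound is derived from the spectral theorem, the scalar Taylor formula and Markov's inequality. The same argument gives a smaller error bound from fewer samples.
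\end{abstract}

\section{Introduction}

Suppose that most of the power of a Gaussian vector lies in a few eigendirections, and that these directions are spread evenly over the coordinates. A modest number of randomly placed samples should then suffice to estimate the vector well. The main theorem of \cite{OYO}, Theorem~III.1 there, makes this precise. This article gives a simpler proof of it.

\subsection{System Model and Statement of the Problem}\label{sec:model}

The observations are
\begin{equation}
y=Hx+n,
\end{equation}
where $x\in\mathbb{C}^N$ and $n\in\mathbb{C}^M$ are independent, zero-mean, proper complex Gaussian vectors. The noise has covariance $\sigma_n^2I$ with $\sigma_n^2>0$. The signal has covariance $U\Lambda U^\dagger$, where $U$ is unitary and
\[
\Lambda=\diag(\lambda_1,\dots,\lambda_N),\qquad \lambda_1\ge\dots\ge\lambda_N>0,\qquad \tr\Lambda=P.
\]
The $M$ rows of $H$ are drawn from the rows of the $N\times N$ identity matrix, uniformly and with replacement, independently of $x$ and $n$. The estimator knows $H$ and both covariances. Its error
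\[
\err=\E\big[\,\|x-\E[x\,|\,y,H]\|^2\;\big|\;H\big]
\]
is a function of $H$. The problem is to find a level that $\err$ stays below with probability at least $1-\epsilon$.

\subsection{Related Literature and Contributions}

The proof in \cite{OYO} bounds the smallest eigenvalue of the inverse error covariance by treating three classes of vectors. Sparse vectors are handled by the restricted isometry theorem for bounded orthonormal systems \cite[Thm.~8.4]{Rauhut}, which rests on chaining and on concentration for suprema of empirical processes. Compressible vectors are reduced to sparse ones, and incompressible vectors are handled by a spreading lemma, both following Rudelson and Vershynin \cite{RV}. We are not aware of another proof of the theorem.

Matrix concentration has since been applied to related estimation problems. The matrix Bernstein inequality is used in \cite{OMV} for signals whose nonzero eigenvalues are equal, and the Ahlswede--Winter inequality is used in \cite{CB} for random sensor selection. Closest to our argument is the work of Bach \cite{Bach} and of El Alaoui and Mahoney \cite{EM} on kernel approximation. They damp the weak eigendirections by a diagonal matrix before applying matrix Bernstein. We borrow this device, and Lemma~\ref{lem:gram} below is an inequality of the same type as \cite[Thm.~2]{EM}.

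Bounding eigenvalues through a trace exponential is due to Ahlswede and Winter \cite{AW}. The tail estimate in our Appendix is a case of the matrix Chernoff bound \cite{Tropp}, whose usual proofs use the Golden--Thompson inequality or Lieb's concavity theorem. We use instead a Taylor inequality, transferred from scalars to traces by the argument behind the generalized Klein inequality \cite[Prop.~3]{Petz}. Mackey et al.\ \cite[Lem.~3.4]{Mackey} use the same transfer in their approach to matrix concentration. These references are given for credit only; the proof invokes none of their results.

\medskip
{\bf Contributions.} We reduce the theorem of \cite{OYO} to one comparison with a diagonal matrix, and we prove that comparison from first principles. The proof has no division of the sphere, no covering argument and no union bound over supports. It also replaces the two sample-size conditions of \cite{OYO} by a single weaker one, and it sharpens the error bound (Corollary~\ref{cor:sharp}).

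\subsection{Motivation}

A restricted isometry theorem controls all supports of a given size at once. Here the estimator knows which $D$ eigendirections are significant, so only one support should matter. The obstacle is the presence of the other $N-D$ directions: for $M<N$ the Gram matrix of the samples is singular, and has no positive definite lower bound.

We therefore allow the lower bound to be negative on the weak directions. A small prior variance $\lambda_i$ means a large prior precision $1/\lambda_i$, and this precision absorbs the negative entries.

\subsection{Preliminaries and Notation}

For Hermitian matrices, $X\preceq Y$ and $X\prec Y$ mean that $Y-X$ is positive semidefinite and positive definite, respectively. Inversion reverses both relations on positive definite matrices. The coherence of $U$ is $\mu=\sqrt N\max_{k,i}|u_{ki}|\ge1$.

Let $a_j^\dagger$ be the $j$th row of $HU$. The vectors $a_1,\dots,a_M$ are independent, and
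\begin{equation}\label{eq:rows}
\E[a_ja_j^\dagger]=\frac1N I,\qquad |(a_j)_i|^2\le\frac{\mu^2}{N}\quad\text{for all } i.
\end{equation}
The standard formula for the Gaussian error covariance gives
\begin{equation}\label{eq:mmse}
\err=\tr A^{-1},\qquad A=\Lambda^{-1}+\frac{M}{N\sigma_n^2}\,G,\qquad G=\frac NM\sum_{j=1}^M a_ja_j^\dagger\succeq0 .
\end{equation}

Section~\ref{sec:main} states and proves the theorem, and then discusses what else the proof gives. Section~\ref{sec:conc} concludes. The one probabilistic lemma is proved in the Appendix.

\section{The High-Probability MMSE Bound}\label{sec:main}

\subsection{General Eigenvalue Distributions}

\begin{theorem}[{\cite[Thm.~III.1]{OYO}}]\label{thm:main}
\itshape
Fix $\delta\in(0,1]$, and let $D$ be the least integer with $\sum_{i\le D}\lambda_i\ge\delta P$. Write $\lambda_1=C_\lambda^S P/D$, and suppose that $\lambda_i<C_\lambda^I P/(N-D)$ for all $i>D$. Take $1\le\kappa<N/D$, $\theta\in(0,0.5]$ and $\epsilon,\gamma,\rho\in(0,1)$, and put
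\[
C_{\kappa D}=\sqrt{(1-\theta)\frac MN},\qquad
C_I=(0.5\rho^2\kappa-1)\,\frac{0.5\rho^2}{C_\lambda^I}\,\frac{N-D}{N}.
\]
Assume that
\begin{align}
M/\ln(10M)&\ge C_1\,\theta^{-2}\mu^2\kappa D\,\ln^2(100\kappa D)\ln(4N),\label{eq:h1}\\
M&\ge C_2\,\theta^{-2}\mu^2\kappa D\,\ln(1/\epsilon),\label{eq:h2}\\
1<0.5\rho^2\kappa,&\qquad \rho\le(1-\gamma)\frac{C_{\kappa D}}{C_{\kappa D}+1},\label{eq:h3}
\end{align}
where $C_1=1$ and $C_2=7$. Then, with probability at least $1-\epsilon$,
\begin{equation}\label{eq:claim}
\err<(1-\delta)P+\max\left(\frac{P}{C_I},\;
\frac{P}{\frac{1}{C_\lambda^S}+\frac{1}{\sigma_n^2}\gamma^2C_{\kappa D}^2\frac PD}\right).
\end{equation}
\end{theorem}

\begin{remark}
In \cite{OYO} the constants are only specified by $C_1\le50\,963$ and $C_2\le456$. Increasing them strengthens the hypotheses, so the statement above contains the original one. The range $\rho\in(0,1)$ is the one fixed in \cite{OYO} in the definition of compressible vectors.
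\end{remark}

{\bf Proof:} Let $\eta=\kappa D/N<1$, and define the $N\times N$ matrix
\[
W=\diag(\underbrace{1,\dots,1}_{D},\sqrt\eta,\dots,\sqrt\eta).
\]
All the randomness is dealt with by the following lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:gram}
\itshape
Let $1\le\kappa<N/D$ and $\theta,\epsilon\in(0,1)$. If
\begin{equation}\label{eq:M}
M\ge6\,\theta^{-2}\mu^2\kappa D\,\ln(N/\epsilon),
\end{equation}
then $G\succ I-\theta W^{-2}$ with probability at least $1-\epsilon$.
\end{lemma}

Condition \eqref{eq:M} holds. Indeed, put $q=\theta^{-2}\mu^2\kappa D$. Since $\ln10\cdot\ln^2100>48$, conditions \eqref{eq:h1} and \eqref{eq:h2} give $q\ln N\le M/48$ and $q\ln(1/\epsilon)\le M/7$, and $6/48+6/7<1$.

Assume from now on that the event of the lemma occurs, and set
\begin{equation}\label{eq:s}
s=\min\left(\frac{M}{N\sigma_n^2},\ \frac{\eta}{\theta\lambda_{D+1}}\right).
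\end{equation}
Since $G\succeq0$, we obtain from \eqref{eq:mmse}
\[
A\succeq\Lambda^{-1}+sG\succ\Lambda^{-1}+s(I-\theta W^{-2})=:\Gamma .
\]
The matrix $\Gamma$ is diagonal. Its entries are $\lambda_i^{-1}+(1-\theta)s$ for $i\le D$, and $\lambda_i^{-1}+s-\theta s/\eta\ge s$ for $i>D$. Hence $\Gamma\succ0$ and $A^{-1}\prec\Gamma^{-1}$. Also $A^{-1}\preceq\Lambda$, because $A\succeq\Lambda^{-1}$. We use the first bound on the first $D$ diagonal entries of $A^{-1}$ and the second bound on the rest:
\begin{equation}\label{eq:sharp}
\err<\sum_{i\le D}\frac{1}{\lambda_i^{-1}+(1-\theta)s}+\sum_{i>D}\lambda_i .
\end{equation}

It remains to compare \eqref{eq:sharp} with \eqref{eq:claim}. The second sum is at most $(1-\delta)P$. If $s=M/(N\sigma_n^2)$, the first sum is at most
\[
\frac{D}{\lambda_1^{-1}+C_{\kappa D}^2/\sigma_n^2}
=\frac{P}{\frac{1}{C_\lambda^S}+\frac{1}{\sigma_n^2}C_{\kappa D}^2\frac PD},
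\]
which is below the second argument of the maximum because $\gamma<1$. Otherwise $s=\eta/(\theta\lambda_{D+1})$, and the first sum is at most
\begin{equation}\label{eq:low}
\frac{D}{(1-\theta)s}=\frac{\theta}{1-\theta}\,\frac{N\lambda_{D+1}}{\kappa}
<\frac{N\,C_\lambda^I\,P}{\kappa\,(N-D)}<\frac{P}{C_I}.
\end{equation}
Here we used $\theta\le0.5$, and then $0<(0.5\rho^2\kappa-1)\,0.5\rho^2<\kappa$. This proves \eqref{eq:claim}. \myqed

\subsection{Discussion}

The derivation of \eqref{eq:sharp} used only the event of Lemma~\ref{lem:gram}, which involves neither $\Lambda$ nor $\sigma_n^2$. We have therefore also proved the following.

\begin{corollary}\label{cor:sharp}
\itshape
Fix $U$, an integer $D\ge1$, and parameters $1\le\kappa<N/D$ and $\theta,\epsilon\in(0,1)$ satisfying \eqref{eq:M}. With probability at least $1-\epsilon$, the bound \eqref{eq:sharp}, with $s$ as in \eqref{eq:s}, holds simultaneously for all $\lambda_1\ge\dots\ge\lambda_N>0$ and all $\sigma_n^2>0$.
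\end{corollary}

The corollary needs one logarithmic factor, where \eqref{eq:h1} has four. The parameters $\rho$ and $\gamma$ and the constraints \eqref{eq:h3} do not appear in it.

The two arguments of the minimum in \eqref{eq:s} correspond to two noise regimes. When the noise is strong, $s=M/(N\sigma_n^2)$. Each significant component is then estimated at least as well as through a scalar channel of precision $(1-\theta)M/(N\sigma_n^2)$, so the further loss $\gamma^2$ in \eqref{eq:claim} is unnecessary. When the noise is weak, the insignificant components put a ceiling on $s$. The bound $\frac{\theta}{1-\theta}N\lambda_{D+1}/\kappa$ in \eqref{eq:low} is then smaller than $P/C_I$ by a factor of at least $4\rho^{-4}$. By \eqref{eq:h3}, this factor exceeds $4(N/M)^2$.

\begin{remark}
The passage from sparse to compressible vectors in \cite{OYO} uses $\|HU\|\le1$. Under sampling with replacement, $\|HU\|^2$ is the largest number of times that any one position is drawn, so that step requires the positions to be distinct. The present proof uses no bound on $\|HU\|$, and it covers repeated positions.
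\end{remark}

\section{Conclusions}\label{sec:conc}

We have derived the high-probability MMSE bound of \cite{OYO} from the single inequality $G\succ I-\theta W^{-2}$. The samples supply the precision on the significant eigendirections, and the prior covers the deficit on the others. Because the covariance is known, no uniformity over supports is needed, and an elementary exponential moment estimate takes the place of the restricted isometry theorem.

\appendices
\section{Proof of Lemma~\ref{lem:gram}}

We first record a deterministic trace inequality.

\begin{lemma}\label{lem:trace}
\itshape
If $B$ is Hermitian and $0\preceq Y\preceq\theta I$, then
\[
\tr e^{B-Y}\le\tr e^B-(1-\theta/2)\tr(Ye^B).
\]
\end{lemma}

{\bf Proof:} Put $C=B-Y$. Choose orthonormal eigenbases with $B\phi_i=b_i\phi_i$ and $C\psi_k=c_k\psi_k$, and let $p_{ik}=|\phi_i^\dagger\psi_k|^2$. Since $\phi_i^\dagger Y\psi_k=(b_i-c_k)\phi_i^\dagger\psi_k$, expanding in these bases gives, for $m=0,1,2$,
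\begin{equation}\label{eq:overlap}
\tr(Y^me^B)=\sum_{i,k}p_{ik}(b_i-c_k)^me^{b_i},\qquad
\tr(Y^me^C)=\sum_{i,k}p_{ik}(b_i-c_k)^me^{c_k}.
\end{equation}
For real $b$ and $c$ we have
\[
(b-c)e^c\le(b-c)e^b,\qquad
e^c\le e^b-(b-c)e^b+(b-c)^2\big(\tfrac13e^b+\tfrac16e^c\big).
\]
The first inequality is monotonicity of the exponential. The second is Taylor's formula, with the remainder $(b-c)^2\int_0^1(1-u)e^{(1-u)b+uc}\,du$ bounded by convexity. Apply both at $(b_i,c_k)$ and sum with weights $p_{ik}$. By \eqref{eq:overlap},
\[
\tr(Ye^C)\le\tr(Ye^B),\qquad
\tr e^C\le\tr e^B-\tr(Ye^B)+\tfrac13\tr(Y^2e^B)+\tfrac16\tr(Y^2e^C).
\]
Since $Y^2\preceq\theta Y$, the first of these inequalities shows that both $\tr(Y^2e^B)$ and $\tr(Y^2e^C)$ are at most $\theta\tr(Ye^B)$. Substituting into the second gives the claim. \myqed

We now prove Lemma~\ref{lem:gram}. Define the independent matrices
\[
Z_j=N\,Wa_ja_j^\dagger W+(I-W^2)\succeq0,\qquad j=1,\dots,M.
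\]
By \eqref{eq:rows}, $\E Z_j=I$ and
\[
\|Z_j\|\le\mu^2\tr W^2+1\le\mu^2(D+\kappa D)+1\le3\mu^2\kappa D=:L .
\]
Let $t=\theta/L$ and $S_m=Z_1+\dots+Z_m$, with $S_0=0$. Apply Lemma~\ref{lem:trace} with $B=-tS_{m-1}$ and $Y=tZ_m$, and take expectations. As $Z_m$ has mean $I$ and is independent of $S_{m-1}$,
\[
\E\tr e^{-tS_m}\le\big(1-(1-\theta/2)t\big)\,\E\tr e^{-tS_{m-1}}
\le e^{-(1-\theta/2)t}\,\E\tr e^{-tS_{m-1}} .
\]
Hence $\E\tr e^{-tS_M}\le Ne^{-(1-\theta/2)tM}$.

Finally, $S_M/M=I+W(G-I)W$. If $G\succ I-\theta W^{-2}$ fails, then $S_M$ has an eigenvalue at most $(1-\theta)M$, and so $\tr e^{-tS_M}\ge e^{-(1-\theta)tM}$. By Markov's inequality, the probability of this is at most
\[
Ne^{-\theta tM/2}=N\exp\left(-\frac{\theta^2M}{6\mu^2\kappa D}\right),
\]
which is at most $\epsilon$ by \eqref{eq:M}. \myqed

\end{document}
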